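\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\LCA}{L_{\omega_1,\omega}\text{-}\mathsf{CA}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\LocInt}{\mathsf{LocInt}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\Hake}{\mathsf{Hake}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{{\upharpoonright}}
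\DeclareMathOperator{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}

\title{Antiderivatives and the gauge integral in second-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the axioms needed for the basic existence theorems about antiderivatives and the gauge integral. For functions of Baire class~1, a class which contains all derivatives, we show:
\begin{enumerate}
\item ``a function on $[0,1]$ with an antiderivative near each point has an antiderivative'' is equivalent to $\ATR$, as is the corresponding statement for the gauge integral;
\item ``a function on $\R$ with an antiderivative on each interval $[n,n+1]$ has an antiderivative'' is equivalent to $\LCA$, and so is a theorem of hyperarithmetic analysis;
\item Hake's theorem on improper integrals is equivalent to $\ATR$ given $\Sigma^1_1$-induction, but is $\Pi^1_2$-conservative over $\ACA$.
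\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Denjoy solved the problem of recovering a function from its derivative by iterating Lebesgue integration and the summation of series into the transfinite. The gauge integral of Kurzweil and Henstock reaches the same integral through Riemann sums, with no ordinals in sight; see \cite{Gordon}. One would like to know whether transfinite recursion has really been eliminated.

Descriptive set theory suggests that it has not. Dougherty and Kechris \cite{DK} showed that no Borel procedure recovers antiderivatives, and that the integrals of computable derivatives are exactly the hyperarithmetic reals. Walsh \cite{Walsh} and Westrick \cite{Westrick} analysed the complexity of Denjoy integrability. These results do not identify the axioms that the theory needs.

Barrett, Downey and Greenberg \cite{BDG} took the first step in second-order arithmetic. They studied Cousin's lemma, which keeps the definition of the integral from being vacuous, and located it at $\WKL$ for continuous gauges, at $\ACA$ for Baire class~1 gauges, and at $\ATR$, up to induction, for Baire class~2 and Borel gauges. They did not treat the integral itself. In higher-order arithmetic, Normann and Sanders \cite{NS} derived Cousin's lemma for arbitrary gauges from basic properties of the integral. More recently, Sanders and Taranovsky \cite{ST} obtained $\ATR$ from a domination principle for Riemann integrable functions of effective Baire class~2, and Bournez and N\'u\~nez \cite{BN} related $\ATR$ and $\PCA$ to differential equations whose discontinuities are stratified by ordinals.

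We show that the strength is present before any gauge or ordinal is mentioned. In the following statements, $f$ has Baire class~1.
\begin{itemize}[leftmargin=5em]
\item[$\Loc$:] If every point of $[0,1]$ has a neighbourhood on which $f$ has an antiderivative, then $f$ has an antiderivative on $[0,1]$.
\item[$\LocInt$:] If every point of $[0,1]$ has a neighbourhood on which $f$ is gauge integrable, then $f$ is gauge integrable on $[0,1]$.
\item[$\Glue$:] If $f$ has an antiderivative on $[n,n+1]$ for every integer $n$, then $f$ has an antiderivative on $\R$.
\item[$\Hake$:] If $f$ is gauge integrable on $[0,c]$ for every rational $c\in(0,1)$, and $\lim_{c\to1}\int_0^cf$ exists, then $f$ is gauge integrable on $[0,1]$.
\end{itemize}
The usual proofs of $\Loc$ and $\Glue$ consist of choosing local antiderivatives and adjusting constants. The difficulty lies in collecting the local antiderivatives. We only use Baire class~1 gauges, so Cousin's lemma is available in $\ACA$ and cannot account for what follows. We prove:
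\begin{itemize}
\item $\Loc$ is equivalent to $\ATR$ over $\RCA$, and $\LocInt$ is equivalent to $\ATR$ over $\ACA$ (Theorems \ref{thm:upper} and \ref{thm:reversal}).
\item $\Glue$ is equivalent over $\RCA$ to $\LCA$, the comprehension principle for determined infinitary sentences (Theorem \ref{thm:glue}).
\item $\Hake$ is provable in $\ATR$, and implies $\ATR$ over $\ACA$ with $\Sigma^1_1$-induction. Some induction is necessary (Theorems \ref{thm:upper}, \ref{thm:hake} and \ref{thm:cons}).
\end{itemize}

The second result makes $\Glue$ a \emph{theorem of hyperarithmetic analysis}: for every set $X$, the least $\omega$-model of $\RCA+\Glue$ containing $X$ consists of the sets hyperarithmetic in $X$. Natural examples of this behaviour are scarce. In second-order arithmetic they have come from linear orders (Montalb\'an \cite{Mon}) and from Halin's theorems on rays in graphs (Barnes, Goh and Shore \cite{BGS}). Friedman's examples from analysis \cite{Friedman} refer to arithmetical formulas, and those of Sanders \cite{Sanders} are third-order. To our knowledge, $\Glue$ is the first second-order example from real analysis that makes no reference to formulas, and the first equivalent of $\LCA$ from outside logic.

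Two earlier ideas enter the reversals: the coding of transfinite computations by derivatives \cite{DK}, and the use of the first error in a guess at a jump hierarchy \cite{BDG}. For $\Loc$ we must build a single function whose local antiderivatives exist at \emph{every} point, although the hierarchy it encodes does not exist.

We treat only integrands of Baire class~1. It remains open whether the upper bounds extend to all Borel integrands.

\section{Derivatives, gauges and compactness}

Our reference for subsystems of second-order arithmetic is \cite{Simpson}. As in \cite{BDG}, a Baire class~1 function $f$ is coded by a sequence $\seq{f_m}$ of continuous functions which is Cauchy at every point. The letter $I$ denotes a closed interval with rational endpoints. For $J=[u,v]$ we write $F(J)=F(v)-F(u)$.

An \emph{antiderivative} of $f$ on $I$ is a continuous $F$ with $F'=f$ throughout $I$, one-sidedly at the endpoints. In $\RCA$, where $f(x)$ may not exist, this means that for all $x$ and $\epsilon>0$ we have $|F(y)-F(x)-f_m(x)(y-x)|\le\epsilon|y-x|$ for all $y$ close enough to $x$ and all large enough $m$, the two thresholds depending only on $x$ and $\epsilon$.

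\begin{lemma}[$\RCA$]\label{lem:mvt}
If $F$ is an antiderivative of $f$ on $I$ and almost all $f_m$ are nonnegative, then $F(I)\ge0$. Two antiderivatives of the same function differ by a constant.
\end{lemma}

\begin{proof}
If $F(I)<-c|I|$ with $c>0$, then a search finds a half of $I$ with the same property. Iterating, we get intervals $J$ shrinking to a point $x$ with $F(J)<-c|J|$. This is impossible, as $F(J)/|J|$ is a weighted average of difference quotients at $x$. For the second claim, apply the first to both differences of the antiderivatives, on rational subintervals.
\end{proof}

We use the following standard facts in $\ACA$. Emptiness of a closed subset of $[0,1]^N$ is uniformly arithmetical, and points of nonempty closed sets can be chosen arithmetically. Continuous functions on $I$ can be coded by their values at the rationals, and being such a code is arithmetical. A \emph{portion} of a closed set $P\subseteq I$ is a set $P\cap I'$, where $I'$ is a rational interval whose interior relative to $I$ meets $P$. The Baire category theorem holds: if $P$ is covered by a sequence of closed sets, then inside any open set meeting $P$ there are arbitrarily short portions of $P$ contained in one of them.

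A \emph{tagged interval} is a pair $(t,J)$ with $t\in J$. It is \emph{$\delta$-fine} if $|J|\le\delta(t)$. By a \emph{family} we mean a finite collection of non-overlapping subintervals of $I$. We use the variational form of Kurzweil's definition, which is classically equivalent to the original by the Saks--Henstock lemma \cite[Ch.~9]{Gordon}.

\begin{definition}
A continuous $F$ is an \emph{indefinite integral} of $f$ on $I$ if there is a sequence $\seq{\delta_k}$ of Baire class~1 gauges such that
\[ \sum_i\big|F(J_i)-f(t_i)|J_i|\big|\le2^{-k} \]
for every family of $\delta_k$-fine tagged intervals $(t_i,J_i)$. We call the sum the \emph{error} of the family. If such an $F$ exists, $f$ is \emph{gauge integrable} on $I$.
\end{definition}

A \emph{system} on a closed set $C\subseteq I$ is a sequence of closed sets $D_j$ with union $C$, together with positive rational radii $r_j$. A tagged interval $(t,J)$ is \emph{fine} for it if $t\in D_j$ and $|J|\le r_j$ for some $j$. The next lemma lets us use systems in place of gauges.

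\begin{lemma}[$\ACA$]\label{lem:cousin}
\leavevmode
\begin{enumerate}
\item From a Baire class~1 gauge $\delta$ we can uniformly obtain a system on $I$ whose fine intervals are $\delta$-fine. From a system on $I$ we can uniformly obtain a Baire class~1 gauge $\delta$ such that $\delta$-fine intervals are fine.
\item Given a system on $C$, there is a finite partition of $I$ into rational intervals, each of which either misses $C$ or is fine for some tag.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\delta=\seq{\delta_m}$, take the sets $\{x:(\forall m\ge n)\ \delta_m(x)\ge r\}$ with radius $r$. Given a system, discard the empty sets and shrink the radii so that $r_j\to0$. Then $\delta(x)=\max\{r_j:x\in D_j\}$ is the pointwise limit of $\max_{j\le m}r_j\max(0,1-m\,d(x,D_j))$.

(ii) Bisect $I$ repeatedly, stopping at intervals of the required kind. The resulting tree is arithmetical. An infinite branch would converge to a point of $C$, and so of some $D_j$, which is absurd. By K\"onig's lemma the tree is finite.
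\end{proof}

For rationals $q$ and $s>0$, and $n\in\N$, let
\[ C(q,s,n)=\{x\in I:(\forall m\ge n)\ |f_m(x)-q|\le s\}. \]
This set is closed, and $|f-q|\le s$ on it. For fixed $s$ these sets cover $I$.

\begin{definition}
Let $F$ be continuous. A closed set $E\subseteq I$ is \emph{$\eta$-tame} for $F$ if $E\subseteq C(q,s,n)$ for some $q$, $s\le\eta$ and $n$ with the following property. For every $\epsilon>0$ there is an $r>0$ such that
\[ \sum_i\big|F(J_i)-q|J_i|\big|\le s\sum_i|J_i|+\epsilon \]
for every family of intervals $J_i$ of length at most $r$ which meet $E$.
\end{definition}

Closed subsets of tame sets are tame. Tameness is arithmetical, since the families of a given size which violate the inequality by a given amount form a compact set.

\begin{lemma}[$\ACA$]\label{lem:tame}
If there are closed sets $\seq{E^k_j}$ such that, for each $k$, the sets $E^k_j$ are $2^{-k}$-tame for $F$ and cover $I$, then $F$ is an indefinite integral of $f$.
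\end{lemma}

\begin{proof}
Give $E^k_j$ the radius corresponding to $\epsilon=2^{-k-j-1}$. Grouping the members of a fine family according to $j$, we see that its error is at most $2^{-k}(2|I|+1)$.
\end{proof}

\begin{proposition}[$\ACA$]\label{prop:ftc}
For each $k$ there is, uniformly, a sequence of sets which are $2^{-k}$-tame for $F$ and cover all points $x$ with $F'(x)=f(x)$. In particular, every antiderivative is an indefinite integral.
\end{proposition}

\begin{proof}
With $s=2^{-k}$, use the closed sets of all $x\in C(q,s,n)$ such that $|F(y)-F(x)-q(y-x)|\le s|y-x|$ whenever $|y-x|<r$.
\end{proof}

\section{The upper bound}

To collect local integrals by a choice principle, we need an arithmetical condition which the integral satisfies and its competitors do not. We obtain one from running maxima, as in Riesz's rising sun lemma, and a category argument in the style of Denjoy.

\begin{definition}
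A continuous $G$ \emph{passes the test} for $f$ on $I$ if the following holds for all $q,s,n$, all rational $[a,b]\subseteq I$, and both signs. Put
\[ g(x)=\pm(G(x)-qx)-sx,\qquad g^*(x)=\max_{a\le y\le x}g(y). \]
Then for every $\epsilon>0$ there is a finite partition of $[a,b]$ into rational intervals such that the sum of $g^*(J)$, over those $J$ which meet $C(q,s,n)$, is less than $\epsilon$.
\end{definition}

This condition is arithmetical, and it is inherited by subintervals.

\begin{lemma}[$\ACA$]\label{lem:pass}
An indefinite integral $F$ of $f$ passes the test.
\end{lemma}

\begin{proof}
Let $C=C(q,s,n)\cap[a,b]$ and $R=\{x\in[a,b]:g(x)=g^*(x)\}$. Take a system $(D_j,r_j)$ whose fine families have error at most $\epsilon/2$. Apply Lemma~\ref{lem:cousin}(ii) on $[a,b]$ to the system on $C$ consisting of the sets $D_j\cap C\cap R$, with radii $r_j$, and the sets $\{x\in C:d(x,R)\ge2^{-i}\}$, with radii $2^{-i-1}$.

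An interval $J$ which is fine by a set of the second kind misses $R$, so $g^*(J)=0$. Suppose $J=[u,v]$ is fine by a set of the first kind, with tag $t$. As $t\in R$, there is $v'\in[t,v]$ with $g(v')=g^*(v)$. Let $J'=[u,v']$. Since $|f(t)-q|\le s$,
\[ g^*(J)\le g(J')\le\big|F(J')-f(t)|J'|\big|. \]
The pairs $(t,J')$ form a fine family, so the total is at most $\epsilon/2$.
\end{proof}

The \emph{gaps} of a closed set $E$ are the components of $I\setminus E$.

\begin{lemma}[$\ACA$]\label{lem:estimate}
If $G$ passes the test and $E\subseteq C(q,s,n)$ is closed, then for every interval $J\subseteq I$,
\[ \big|G(J)-q|J|\big|\le s|J|+\sum_{U\text{ a gap of }E}\osc(G(x)-qx;\,U\cap J). \]
\end{lemma}

\begin{proof}
By continuity we may assume that $J=[a,b]$ is rational. For either sign, $g(J)\le g^*(J)$. In a partition given by the test, the intervals meeting $E$ contribute less than $\epsilon$ to $g^*(J)$. Those inside one gap $U$ have a convex hull $[u,v]\subseteq U\cap J$. They contribute at most $g^*(v)-g^*(u)\le\max_{y\in[u,v]}g(y)-g(u)$, which is at most the oscillation displayed.
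\end{proof}

\begin{lemma}[$\ACA$]\label{lem:portion}
Let $F$ be an indefinite integral of $f$, and let $(D_j,r_j)$ be a system whose fine families have error at most~$1$. If $E\subseteq D_j\cap C(q,s,n)$ is closed and has diameter at most $r_j$, then
\[ \sum_{U\text{ a gap of }E}\osc(F(x)-qx;\,U)<\infty, \]
and $E$ is $s$-tame. Hence, for any $s$, every closed set has a portion with these properties inside any open set that it meets.
\end{lemma}

\begin{proof}
All but two of the gaps are intervals $(u,v)$ with $u,v\in E$. Choosing $y\in[u,v]$ in finitely many of them gives a fine family $(u,[u,y])$. So the corresponding sum of $|F(y)-F(u)-q(y-u)|$ is at most $1+s|I|$. This proves convergence.

Now sum Lemma~\ref{lem:estimate} over a family of intervals which meet $E$. Each gap meets at most two of them. So all but finitely many gaps together contribute at most $\epsilon/2$. The others contribute at most $\epsilon/2$ if the intervals are short enough, by uniform continuity. The last claim follows by Baire category.
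\end{proof}

\begin{proposition}[$\ACA$]\label{prop:unique}
If $F$ is an indefinite integral of $f$ on $I$, and $G$ passes the test on $I$, then $G-F$ is constant. In particular, indefinite integrals are unique up to a constant.
\end{proposition}

\begin{proof}
Let $H=G-F$, and fix a rational $\eta>0$. Let $P$ be the closed set of points which have no neighbourhood in $I$ on which $H$ is $\eta$-Lipschitz. By compactness, $H$ is $\eta$-Lipschitz on every interval missing $P$. So it is enough to show that $P$ is empty.

Otherwise, take a portion $E=P\cap I'$ as in Lemma~\ref{lem:portion}, with $s=\eta/2$. For a gap $U$ of $E$, let $o(U)=2\osc(F(x)-qx;U)+\eta|U|$. These numbers have a finite sum. As $H$ is $\eta$-Lipschitz on $U\cap I'$, Lemma~\ref{lem:estimate} applied to $F$ and to $G$ gives
\begin{equation}\label{eq:H}
|H(J)|\le\eta|J|+\sum\{o(U):U\cap J\ne\emptyset\}\qquad(J\subseteq I').
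\end{equation}
Given $J\subseteq I'$ and $\epsilon>0$, remove from $J$ finitely many gaps, so that the sum of $o(U)$ over the other gaps is less than $\epsilon$. Use the Lipschitz bound on the removed pieces, and \eqref{eq:H} on the remaining closed intervals. No gap meets two of the latter, so $|H(J)|\le\eta|J|+\epsilon$. Thus $H$ is $\eta$-Lipschitz on $I'$, although the interior of $I'$ meets $P$.
\end{proof}

Gauges are obtained by the method of pseudohierarchies \cite[\S V.4]{Simpson}.

\begin{proposition}[$\ATR$]\label{prop:gauges}
Let $F$ be continuous. If, for every $k$, every nonempty closed subset of $I$ has a portion which is $2^{-k}$-tame for $F$, then $F$ is an indefinite integral of $f$.
\end{proposition}

\begin{proof}
A \emph{derivation} along a linear order $L$ consists of closed sets $P^k_\beta$, for $k\in\N$ and $\beta\in L$, satisfying the following arithmetical recursion. Let $P^k_{<\beta}=I\cap\bigcap_{\gamma<\beta}P^k_\gamma$. Then $P^k_\beta$ results from $P^k_{<\beta}$ by removing the relative interior of every rational $I'$ for which $P^k_{<\beta}\cap I'$ is $2^{-k}$-tame.

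Suppose some derivation along a well-order has, for each $k$, an empty $P^k_\beta$. Each point is then removed at a least stage, so the tame sets among the $P^k_{<\beta}\cap I'$ cover $I$. Lemma~\ref{lem:tame} applies.

Otherwise, every well-order carries a derivation in which, for some $k$, all the $P^k_\beta$ are nonempty. This is a $\Sigma^1_1$ property, and no $\Sigma^1_1$ formula defines the well-orders \cite[V.1.9]{Simpson}. So some order with a descending sequence $\beta_0>\beta_1>\cdots$ has the property too. Let $P$ be the closure of $\bigcup_iP^k_{\beta_i}$, and let $P\cap I'$ be a $2^{-k}$-tame portion. The interior of $I'$ meets some $P^k_{\beta_i}$. But $P^k_{<\beta_i}\subseteq P^k_{\beta_{i+1}}\subseteq P$, so this interior was removed at stage $\beta_i$, a contradiction.
\end{proof}

\begin{remark}
Classically, our restriction on gauges excludes no Baire class~1 integrand. With arbitrary gauges, the proof of Lemma~\ref{lem:pass} is unchanged, and Lemma~\ref{lem:portion} holds for subsets of the closure of $\{\delta\ge r\}\cap C(q,s,n)$, by continuity of $F$. Proposition~\ref{prop:gauges} then supplies Baire class~1 gauges.
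\end{remark}

We use two choice principles provable in $\ATR$. One is $\Sigma^1_1$-choice \cite[V.8.3]{Simpson}. The other is \emph{$\Pi^1_1$ numerical choice} \cite[\S2.2]{ST}: if $\varphi$ is $\Pi^1_1$ and $\forall n\,\exists k\,\varphi(n,k)$, then some function $h$ satisfies $\forall n\,\varphi(n,h(n))$.

\begin{theorem}[$\ATR$]\label{thm:upper}
$\Loc$, $\LocInt$ and $\Hake$ hold.
\end{theorem}

\begin{proof}
Suppose that each $x\in[0,1]$ has a rational neighbourhood $J_x$ in $[0,1]$ on which $f$ has an indefinite integral $F_x$. By Proposition~\ref{prop:ftc} this covers the hypothesis of $\Loc$ as well. Call an interval \emph{good} if some function passes the test on it. This is $\Sigma^1_1$.

For some $n$, all dyadic intervals of length $2^{-n}$ are good. If not, numerical choice gives a sequence of bad intervals with lengths tending to zero. They have a cluster point $x$, so one of them lies in $J_x$. This contradicts Lemma~\ref{lem:pass}.

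By $\Sigma^1_1$-choice, pick a function passing the test on each of these $2^n$ intervals, and adjust constants to join them into a continuous $F$. By Proposition~\ref{prop:unique}, $F-F_x$ is constant on $J_x$, for every $x$. If the $F_x$ are antiderivatives, then so is $F$. In general, Lemma~\ref{lem:portion}, applied inside the interior of some $J_x$, gives every nonempty closed set a $2^{-k}$-tame portion. So $F$ is an indefinite integral by Proposition~\ref{prop:gauges}.

For $\Hake$, choose for each $n\ge1$ a function which passes the test on $[0,1-2^{-n}]$ and vanishes at $0$. By Proposition~\ref{prop:unique} these are indefinite integrals, and they cohere. By hypothesis their union extends to a continuous $F$ on $[0,1]$. A closed set which meets $[0,1)$ has tame portions as before, and $\{1\}$ is tame by continuity. Apply Proposition~\ref{prop:gauges}.
\end{proof}

\begin{remark}
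In \cite{BDG} it is asked whether Cousin's lemma for Borel gauges needs extra induction. Numerical choice shows that it does not: run the argument above, calling an interval good if it is contained in some ball $B(t,\delta(t))$.
\end{remark}

\section{The reversal}\label{sec:reversal}

A \emph{scheme} consists of a well-ordering $\prec$ of $\N$, whose elements we call \emph{atoms}, and oracle machines $M_p$, with a set parameter, such that $M_p$ only queries atoms $q\prec p$. An assignment $V\in2^\N$ is \emph{correct at $p$} if
\[ V(p)=1\iff M_p^V\text{ halts}. \]
A \emph{solution} is an assignment correct at every atom. The Turing jump hierarchy along a well-order $\alpha$ is the solution of a scheme: order the pairs $(\beta,k)$, for $\beta\in\alpha$, lexicographically, and put any unused numbers on top, with machines that never halt. So over $\ACA$, if $\ATR$ fails then some scheme has no solution \cite[VIII.3.15]{Simpson}.

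Here is the idea. We build a function whose integral over a certain interval is the value of a given atom, by placing copies of functions for lower atoms inside that interval. The copies accumulate on a Cantor set. Each point $X$ of that set is read as a guess at the solution, and the copies near $X$ are multiplied by the truth value of an initial segment of the guess. If there is no solution, then $X$ has a first error. Near $X$, the copies either involve only atoms up to that error, or have integral zero. So they can all be integrated.

We begin with the geometry. Given a rational interval $Q$, construct the middle-thirds Cantor set $K(Q)$ in the middle third of $Q$. For $\tau\in2^{<\N}$ let $Q_\tau$ be the interval of the construction with address $\tau$. \emph{Slot $\tau$} is the middle ninth of $Q_\tau$; its distance from $K(Q)$ is $3^{-|\tau|-3}|Q|$. \emph{Slot $*$} is the middle third of the left third of $Q$. The slots are disjoint, lie in the interior of $Q$, and accumulate only at $K(Q)$.

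\begin{lemma}[$\ACA$]\label{lem:slots}
For each $\tau$, let $h_\tau$ be continuous on $\R$, zero to the left of slot $\tau$, and constant to its right. Suppose that for some $B$ and all but finitely many $\tau$, the function $h_\tau$ vanishes outside its slot and $|h_\tau|\le B4^{-|\tau|}$. Then $h=\sum_\tau h_\tau$ is continuous, and $h'=0$ on $K(Q)$.
\end{lemma}

\begin{proof}
Let $x\in K(Q)$. The exceptional terms are constant near $x$, and the others vanish at $x$. So for $y$ near $x$, either $h(y)=h(x)$, or $y$ is in some slot $\tau$ and $|h(y)-h(x)|\le B4^{-|\tau|}$. In the second case $|y-x|\ge3^{-|\tau|-3}|Q|$, and $|\tau|\to\infty$ as $y\to x$. Off $K(Q)$ the sum is locally finite, up to a constant.
\end{proof}

Fix a scheme. Let $W_p$ be the set of minimal binary strings $\tau$ which vanish at all $q\succeq p$ and on which $M_p$ halts within $|\tau|$ steps. Let $\tau^p$ be the restriction of $\tau$ to the atoms $q\prec p$. For any $V$, at most one $\tau\in W_p$ has $\tau^p\subseteq V$, and there is one exactly when $M_p^V$ halts.

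A \emph{condition} is a finite partial function $\kappa$ from atoms to $\{0,1\}$. Put $V(\kappa)=1$ if $\kappa\subseteq V$, and $V(\kappa)=0$ otherwise. A \emph{cell} is a triple $c=(Q,\kappa,w)$ consisting of a rational interval, a condition, and a nonzero rational \emph{weight}. It is \emph{terminal} if $\kappa$ is empty. Otherwise, let $p$ be the $\prec$-greatest atom of $\kappa$, and let $\kappa^-$ be $\kappa$ with $p$ deleted. The \emph{children} of $c$ are the following cells, placed computably on pairwise disjoint intervals.
\begin{itemize}
\item For each $\tau\in W_p$ with $\tau^p$ compatible with $\kappa^-$, slot $\tau$ contains $4^{|\tau|+1}$ cells with condition $\kappa^-\cup\tau^p$ and weight $\pm4^{-|\tau|-1}w$. The sign is $+$ if $\kappa(p)=1$, and $-$ if $\kappa(p)=0$.
\item If $\kappa(p)=0$, slot $*$ contains four cells with condition $\kappa^-$ and weight $w/4$.
\end{itemize}
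If $V$ is correct at $p$, or if $V(\kappa^-)=0$, then
\begin{equation}\label{eq:sum}
wV(\kappa)=\sum\{w'V(\kappa'):(Q',\kappa',w')\text{ is a child of }c\}.
\end{equation}
For any $V$, the nonzero terms come from slot $*$ and at most one other slot.

The greatest atom decreases from parent to child, so a point lies in only finitely many descendants of $c$. Weights decrease by a factor of at least~$4$, and only finitely many descendants have weight exceeding a given $\epsilon>0$ in absolute value.

Let $\rho_Q$ be $0$ to the left of $Q$, be $1$ to its right, and be a rescaled copy of $3t^2-2t^3$ on $Q$. Define $f_c$ to be the sum of the derivatives of $w'\rho_{Q'}$ over all terminal cells $(Q',\emptyset,w')$ equal to or descended from $c$. The summands are continuous with disjoint supports, so the partial sums form a Baire class~1 code.

Suppose that $V$ is correct at all atoms $\preceq p_0$. A cell is \emph{settled} by $(V,p_0)$ if its condition either involves only atoms $\preceq p_0$, or disagrees with $V$ at some atom $\preceq p_0$. A settled non-terminal cell satisfies \eqref{eq:sum}, and its children are settled. Indeed, either $p\preceq p_0$, or the disagreement lies in $\kappa^-$.

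\begin{lemma}[$\ACA$]\label{lem:settled}
If $c=(Q,\kappa,w)$ is settled by $(V,p_0)$, then $f_c$ has an antiderivative $F_c$ on $\R$ which is $0$ to the left of $Q$, is $wV(\kappa)$ to its right, and satisfies $|F_c|\le5|w|$. It is obtained uniformly from $V$.
\end{lemma}

\begin{proof}
For a cell $e=(Q_e,\kappa_e,w_e)$ let $\rho_e=w_eV(\kappa_e)\rho_{Q_e}$. For settled non-terminal $e$ let $u_e=\sum_{e'}\rho_{e'}-\rho_e$, where $e'$ ranges over the children of $e$. Only finitely many terms are nonzero, $|u_e|\le3|w_e|$, and $u_e$ vanishes outside $Q_e$ by \eqref{eq:sum}. Let
\[ F_c=\rho_c+\sum_eu_e, \]
summing over the non-terminal $e$ equal to or descended from $c$. The terms at depth $d$ have disjoint supports and norms tending to zero. Their sum is therefore continuous, and is bounded by $3\cdot4^{-d}|w|$. So $F_c$ is continuous and has the stated bound and end values. Moreover $F_e=\rho_e$ for terminal $e$, and $F_e=\sum_{e'}F_{e'}$ otherwise.

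Let $x\in Q$, and let $e$ be the deepest cell containing $x$. Each child has a neighbourhood which misses its siblings. So near $x$, the difference $F_c-F_e$ is constant and $f_c=f_e$. If $e$ is terminal we are done. Otherwise $f_e(x)=0$. If $x\notin K(Q_e)$, then $F_e$ is constant near $x$. If $x\in K(Q_e)$, let $h_\tau$ be the sum of the $F_{e'}$ in slot $\tau$. With at most one exceptional $\tau$, these $F_{e'}$ vanish outside their own intervals, so $|h_\tau|\le5|w_e|4^{-|\tau|-1}$. Lemma~\ref{lem:slots} gives $F_e'(x)=0$.
\end{proof}

\begin{proposition}[$\ACA$]\label{prop:counter}
If $\ATR$ fails, there is a Baire class~1 function on $[0,1]$ which has an antiderivative near every point, but is not gauge integrable.
\end{proposition}

\begin{proof}
Take a scheme with no solution. Every $X\in2^\N$ has a $\prec$-least atom $p_X$ at which it is incorrect. Let $V_X$ be $X$ with the value at $p_X$ changed. Then $V_X$ is correct at all atoms $\preceq p_X$.

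For a nonempty string $\tau$, let $\kappa_\tau$ be the restriction of $\tau$ to the atoms $\preceq p$, where $p=|\tau|-1$. In slot $\tau$ of $[0,1]$ place two disjoint cells $c^+_\tau,c^-_\tau$ with condition $\kappa_\tau$ and weights $\pm4^{-|\tau|}$. We regard these cells as the children of a \emph{root} with interval $[0,1]$. Let $f$ be the sum of their functions $f_c$.

Fix $x\in[0,1]$. Let $e$ be the deepest cell containing $x$, or the root if there is none, and let $Q$ be its interval. If $e$ is terminal or $x\notin K(Q)$, then $f$ is piecewise polynomial and continuous near $x$. So suppose $x\in K(Q)$ has address $X$, and let $\sigma=X\rest(p_X+1)$.

We claim that every child of $e$ in a slot $\tau\supseteq\sigma$ is settled by $(V_X,p_X)$. Let $p$ be the greatest atom of the condition of $e$, or $|\tau|-1$ if $e$ is the root. If $p\preceq p_X$, the condition of the child involves only atoms $\preceq p_X$. If $p\succ p_X$, it gives $p_X$ the value $\tau(p_X)=X(p_X)$, and so disagrees with $V_X$ there.

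For $\tau\supseteq\sigma$ let $h_\tau$ be the sum of the functions $F_c$ of Lemma~\ref{lem:settled} over the children in slot $\tau$; for other $\tau$ let $h_\tau=0$. Lemma~\ref{lem:slots} applies. For a cell $e$ the reason is the same as in the previous proof, and for the root the increments of $c_\tau^+$ and $c_\tau^-$ cancel. Hence $\sum h_\tau$ is an antiderivative of $f$ on a neighbourhood of $Q_\sigma$, which contains $x$.

Now suppose that $G$ is an indefinite integral of $f$. Let $X(p)=1$ if, for some $\tau$ of length $p+1$ with $\tau(p)=1$, the increment of $G$ over $c_\tau^+$ is nonzero; let $X(p)=0$ otherwise. If $|\tau|=p_X+1$, then $c^+_\tau$ is settled by $(V_X,p_X)$. By Lemma~\ref{lem:settled} and Propositions \ref{prop:ftc} and~\ref{prop:unique}, the increment is then $4^{-|\tau|}V_X(\kappa_\tau)$. It follows that $X(p_X)=V_X(p_X)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:reversal}
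$\Loc$ implies $\ATR$ over $\RCA$, and $\LocInt$ implies $\ATR$ over $\ACA$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:ftc} and \ref{prop:counter}, it remains to derive $\ACA$ from $\Loc$. If $\ACA$ fails, there is a strictly increasing sequence $\seq{z_n}$ of rationals in $(0,1)$ with no least upper bound \cite[III.2.2]{Simpson}. Let $R_m=\sum_{n<m}\rho_{[z_n,z_{n+1}]}$ and $f_m=R_m'$. Each point either lies below some $z_n$, or lies strictly above an upper bound of the sequence. So $f=\seq{f_m}$ has a piecewise polynomial antiderivative near each point. If $F$ were a global antiderivative, Lemma~\ref{lem:mvt} applied to $F-R_m$ would give $F(1)-F(0)\ge m$ for all $m$.
\end{proof}

\section{Hyperarithmetic analysis}

A \emph{sentence} of $L_{\omega_1,\omega}$ is a well-founded tree whose leaves are labelled true or false and whose other nodes are labelled $\bigwedge$, $\bigvee$ or $\neg$. (Negations can be eliminated by De Morgan's laws.) It is \emph{determined} if its nodes can be assigned truth values in accordance with the labels. The principle $\LCA$ says that for every sequence of determined sentences, the set of indices of the true ones exists. It implies $\ACA$, and it is a statement of hyperarithmetic analysis; see \cite{Mon} and \cite[Theorem~2.16]{ADMSW}.

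\begin{theorem}[$\RCA$]\label{thm:glue}
$\Glue$ is equivalent to $\LCA$.
\end{theorem}

In an $\omega$-model, a function has antiderivatives on all the intervals $[n,n+1]$ exactly when it has one on every bounded interval. So the version of $\Glue$ with the latter hypothesis is also a theorem of hyperarithmetic analysis.

\begin{proof}[Proof that $\Glue$ implies $\LCA$]
Given an injection $g\colon\N\to\N$, let $f=\sum_i\rho'_{[g(i),g(i)+1]}$. This has an antiderivative on each $[n,n+1]$. By Lemma~\ref{lem:mvt}, the increments of a global antiderivative over these intervals compute the range of $g$. So $\ACA$ holds.

Let $\seq{\psi_n}$ be determined sentences, rewritten using only $\bigvee$ and $\neg$. Each gives a scheme whose atoms are its nodes in the Kleene--Brouwer order, with idle atoms on top. A disjunction searches for a true child, and a negation halts if its child is false. An evaluation of $\psi_n$ gives a solution. Let $p_n$ be the root of $\psi_n$, let $c_n=([n,n+1],\{p_n\mapsto1\},1)$ in the $n$th scheme, and let $f=\sum_nf_{c_n}$. By Lemma~\ref{lem:settled}, $f$ has an antiderivative on $[n,n+1]$ whose increment is the truth value of $\psi_n$. A global antiderivative therefore computes these truth values.
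\end{proof}

For the converse we cannot simply write down Denjoy's process as a sentence. The closed sets arising in that process need not be arithmetical in the antiderivative, so the sentence need not be determined. We replace it by a recursion whose intermediate values are just slopes of the antiderivative. Which recursive calls are made will depend on the results of earlier calls.

\begin{definition}
A \emph{guarded recursion} consists of a tree $S\subseteq\N^{<\N}$, an arithmetical operator $\Phi$, and an assignment of \emph{guards} to some of the nodes. The guard of $\sigma\conc n$ is a pair $(\sigma\conc m,i)$ with $m<n$ and $\sigma\conc m\in S$.

Given sets $\seq{Y_\sigma:\sigma\in S}$, a guard $(\tau,i)$ \emph{holds} if $i\in Y_\tau$. A node is \emph{live} if the guards of all its initial segments, itself included, hold. Otherwise it is \emph{dead}. The sets form a \emph{run} if the tree of live nodes is well-founded, $Y_\sigma=\emptyset$ for dead $\sigma$, and $Y_\sigma=\Phi(\sigma,\seq{Y_{\sigma\conc n}}_n)$ for live $\sigma$.
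\end{definition}

The tree $S$ may well be ill-founded. The next lemma converts the recursion into well-founded sentences nonetheless. The formula defining $\Phi$ is fixed, and may have parameters.

\begin{lemma}[$\ACA$]\label{lem:guarded}
From a guarded recursion we can uniformly construct labelled trees $\psi_i$ such that, if there is a run, each $\psi_i$ is a determined sentence, true exactly when $i\in Y_\emptyset$.
\end{lemma}

\begin{proof}
For some standard $k$, the operator $\Phi$ is computable from the $k$th jump of its arguments and parameters. Introduce atoms $(\sigma,l,i)$ for $\sigma\in S$, $1\le l\le k+1$ and $i\in\N$. Levels $l\le k$ hold the successive jumps of the join of the parameters and the sets $Y_{\sigma\conc n}$. Level $k+1$ holds $Y_\sigma$, so guards are atoms. Order the atoms by the Kleene--Brouwer order on $\sigma$, and then lexicographically by $(l,i)$.

Each atom $p$ at a node $\sigma$ has a machine $M_p$ which queries only earlier atoms. It first checks the guards of the initial segments of $\sigma$, and loops if one fails. Otherwise it halts if and only if the bit it represents is~$1$. A run gives a function $V$ from atoms to $\N$: let $V(p)\ge1$ be the halting time of $M_p$, or let $V(p)=0$ if $M_p$ does not halt. Here a query about $q$ is answered by whether $V(q)>0$.

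\smallskip
\emph{Uniqueness.} Suppose that $V'$ obeys the same rule on an initial segment of the atoms. We claim that $V'$ agrees with $V$ there. Liveness will always refer to the given run.

Let $q$ be an atom at a dead node, and suppose that $V'$ agrees with $V$ at all earlier atoms at live nodes. Let $\sigma\conc n$ be the shortest dead initial segment of the node of $q$. By induction on $m\le n$, if $\sigma\conc m$ is dead then $V'$ gives its guard the value~$0$. For that guard sits at an earlier sibling. If the sibling is live, we use the agreement with $V$. If it is dead, its machines loop under $V'$ by the induction hypothesis. Hence $V'(q)=0=V(q)$.

The atoms at live nodes are well-ordered. A least disagreement among them would thus be a least disagreement outright, which is impossible. So there is none at live nodes, and therefore none at all.

\smallskip
\emph{The sentences.} A \emph{guess} is a finite partial function $\kappa$ from atoms to $\N$. It \emph{yields} $t$ at $p$ if $M_p$, reading its answers from $\kappa$, halts at time $t$ without querying outside the domain of $\kappa$. It is \emph{refuted} if for some $p$ in its domain, either it yields some $t\ne\kappa(p)$ at $p$, or $\kappa(p)>0$ and $M_p$ runs on $\kappa$ for $\kappa(p)$ steps without halting or leaving the domain.

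We define $\varphi(\kappa,n)$, which is meant to say $\kappa\subseteq V$. It is false if $\kappa$ is refuted, and true if $\kappa$ is empty. Otherwise let $p$ be the greatest atom of $\kappa$, at the node $\sigma$.
\begin{enumerate}
\item[(a)] Suppose that $\kappa$ gives the value $0$ to the guard of some initial segment of $\sigma$, and let $\tau$ be the shortest such segment. If $\kappa$ has a nonzero value at a node extending $\tau$, then $\varphi(\kappa,n)$ is false. If not, it is the one-term disjunction of $\varphi(\kappa',n+1)$, where $\kappa'$ is $\kappa$ with all atoms at nodes extending $\tau$ deleted.
\item[(b)] Otherwise, let $\lambda$ range over the guesses which extend $\kappa$ minus $p$, involve only atoms earlier than $p$, and are defined at all such atoms with code at most $n$. If $\kappa(p)>0$, let
\[ \varphi(\kappa,n)=\bigvee\{\varphi(\lambda,n+1):\lambda\text{ yields }\kappa(p)\text{ at }p\}. \]
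If $\kappa(p)=0$, let
\[ \varphi(\kappa,n)=\bigvee_\lambda\varphi(\lambda,n+1)\ \wedge\ \neg\bigvee\{\varphi(\lambda,n+1):\lambda\text{ yields some value at }p\}. \]
\end{enumerate}
Declaring $\varphi(\kappa,n)$ true exactly when $\kappa\subseteq V$ respects all these clauses. In (a), note that $\kappa'$ retains the guard of $\tau$. So we get an evaluation arithmetical in $V$. Let $\psi_i=\bigvee_{t>0}\varphi(\{(\emptyset,k+1,i)\mapsto t\},0)$.

\smallskip
\emph{Well-foundedness.} An infinite branch gives unrefuted guesses $\kappa_0,\kappa_1,\dots$ whose greatest atoms strictly descend. The atoms at a single node are well-ordered. So, as for any descending sequence in the Kleene--Brouwer order, there is a path $Z$ through $S$ such that for each $j$, the nodes of these greatest atoms eventually extend $Z\rest j$.

The atoms at nodes to the left of $Z$ form an initial segment, lying below all the greatest atoms. Clause (a) shrinks the domain, so (b) is used infinitely often, and each of these atoms eventually receives a value. The value is never deleted. Indeed, (b) deletes only the greatest atom, and after a use of (a) all later greatest atoms lie below everything deleted. These values form a function $V'$ with no refuted finite part. It obeys the rule defining $V$, so it agrees with $V$.

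Since the live nodes are well-founded, the guard of some $Z\rest j$ fails. That guard lies to the left of $Z$, so eventually the guesses give it the value~$0$. At all sufficiently late stages, (a) then applies with $\tau\subseteq Z\rest j$, and the next greatest atom is not at a node extending $Z\rest j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof that $\LCA$ implies $\Glue$]
Let $F$ be an antiderivative of $f$ on $[n,n+1]$. For a closed dyadic subinterval $J$, let $m(J)=F(J)/|J|$. We describe a guarded recursion, depending only on $f$, $n$ and $J$, which has a run with $Y_\emptyset$ coding $m(J)$.

Let $D_d=\{x:(\forall j\ge d)\ |f_j(x)|\le d\}$. These closed sets increase and cover $[n,n+1]$. A dyadic interval $L$ is \emph{$d$-steep} if $|m(L)|>d$. It is \emph{$d$-special} if it misses $D_d$ or has a $d$-steep half. A \emph{$d$-chain in $J$} is a sequence $L_0,\dots,L_r$ of dyadic subintervals of $J$, each a half of the next, with $L_0$ missing $D_d$. The set of chains depends only on $f$. A chain is \emph{good} if $L_0,\dots,L_{r-1}$ are $d$-steep. We need three facts.

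\smallskip
(1) \emph{The $d$-special subintervals of $J$ are exactly the last terms of good $d$-chains in $J$.}

Last terms of good chains are clearly special, and an interval missing $D_d$ is a chain by itself. Suppose $L$ has a $d$-steep half. Starting there, repeatedly pass to a half whose slope is at least as large in absolute value. The intervals converge to a point $x$ with $|f(x)|>d$. So $x\notin D_d$, and one of the intervals misses $D_d$.

\smallskip
(2) \emph{The slope $m(J)$ is uniformly arithmetical in $f$ and the list of $d$-special subintervals of $J$ with their slopes.}

We may assume that $J$ is not special. For $j\ge1$, partition $J$ into the maximal special subintervals of depth at most $j$ and the remaining dyadic subintervals of depth $j$. Each piece is a half of a non-special interval, so its slope is at most $d$ in absolute value. Let $h_j$ equal the slope on each piece, so that $\int_Jh_j=F(J)$. Let $g_j$ equal $h_j$ on the special pieces, and equal $f_j$ truncated to $[-d,d]$ elsewhere.

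Regard $g_j$ and $h_j$ as continuous functions of the binary address of a point. Along an address passing through a special interval, $g_j=h_j$ eventually. Any other address converges to a point $x\in D_d$, and there both sequences tend to $f(x)$. By the bounded convergence theorem, which holds in $\ACA$ \cite{Yu}, we have $F(J)=\lim_j\int_Jg_j$. The functions $g_j$ are defined from the given data alone.

\smallskip
(3) \emph{There is no sequence $J_0\supseteq J_1\supseteq\cdots$ in which each $J_{d+1}$ is $d$-special.}

Take $x$ in the intersection. For large $d$ we have $x\in D_d$, and $|F(y)-F(x)|\le\frac d4|y-x|$ for all $y$. Then $J_{d+1}$ meets $D_d$, and each of its halves $L$ has $|F(L)|\le\frac d2|J_{d+1}|=d|L|$.

\smallskip
Code a real $m$ by the set $\{q\in\mathbb Q:q<m\}\oplus\{d:|m|>d\}$. Label the root of $S$ by $(J,0)$. The children of a node labelled $(L,d)$ are the $d$-chains $L_0,\dots,L_r$ in $L$, numbered so that initial segments come first, and labelled $(L_r,d+1)$. If $r>0$, the guard of such a child is the bit ``$|m|>d$'' at its sibling $L_0,\dots,L_{r-1}$. The operator $\Phi$ applies the computation in (2) to the children with nonempty output.

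Assign to a node labelled $(L,d)$ the code of $m(L)$ if all the chains leading to it are good, and $\emptyset$ otherwise. The nodes of the first kind are exactly the live ones. By (1)--(3), this is a run.

Now apply Lemma~\ref{lem:guarded} and $\LCA$ to these recursions for all $n$ and $J$ simultaneously. We obtain the slopes of all dyadic intervals. They determine a function on the dyadic rationals which, on each $[n,n+1]$, agrees up to a constant with an antiderivative of $f$. Its continuous extension is an antiderivative on $\R$.
\end{proof}

\section{Hake's theorem}

In Section~\ref{sec:reversal}, information was coded in the values of the integral. We now keep the integral computable, and code information in the gauges.

Let $\seq{T_i}$ be nonempty subtrees of $\N^{<\N}$. In this section a cell is a triple $(Q,\sigma,w)$, where $\sigma$ is a node of one of the trees and $w>0$. For each $n$ with $\sigma\conc n$ in that tree, the cell has $4^{n+1}$ disjoint children in slot $0^n$, with node $\sigma\conc n$ and weight $\frac12 4^{-n-1}w$. Thus its descendants with a given node $m$ levels down have total weight $2^{-m}w$. Start with cells $(Q_i,\emptyset,2^{-i})$ for the trees $T_i$, on disjoint intervals increasing to~$1$.

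In slot $*$ of each cell put a piecewise polynomial $C^1$ bump with range $[0,w]$. Let $F$ be the sum of all the bumps, and let $f$ be the sum of their derivatives. The supports are disjoint and the heights tend to zero. So $F$ is continuous on $[0,1]$, and $f$ has Baire class~1. By Lemma~\ref{lem:slots}, $F'(x)=f(x)$ whenever $x<1$ lies in only finitely many cells.

A point lying in infinitely many cells determines a path $Z$ through some $T_i$. Call the cells for $T_i$ whose nodes lie on $Z$ the \emph{$Z$-cells}. Let $E_Z$ be the closed set of points lying in $Z$-cells of every depth. Every $Z$-cell meets $E_Z$, and $F$ and all the $f_m$ vanish on $E_Z$.

\begin{lemma}[$\ACA$]\label{lem:fibre}
$E_Z$ is $\eta$-tame for $F$, for every $\eta>0$.
\end{lemma}

\begin{proof}
Remove from a $Z$-cell of weight $w$ those of its children which are $Z$-cells. What remains is a finite union of intervals, each inside a gap of $E_Z$. On the first and last of them $0\le F\le w$, and on the others $F=0$. The weights of the $Z$-cells have a finite sum, so $\sum_U\sup_UF<\infty$, where $U$ ranges over the gaps of $E_Z$.

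For a family of intervals $J_l$ meeting $E_Z$, the sum $\sum|F(J_l)|$ is bounded by the sum of the values of $F$ at the endpoints. Each gap contains at most two endpoints. So all but finitely many gaps contribute at most $\epsilon/2$ together. The rest contribute at most $\epsilon/2$ when the intervals are short, by uniform continuity. Take $q=0$ in the definition of tameness.
\end{proof}

\begin{theorem}[$\ACA+\Sigma^1_1$-induction]\label{thm:hake}
$\Hake$ implies $\ATR$.
\end{theorem}

\begin{proof}
By \cite[V.5.2]{Simpson}, it suffices to show that if each $T_i$ has at most one path, then $\{i:T_i\text{ has a path}\}$ exists.

Given $N$, by $\Sigma^1_1$-induction there is a longest list of paths through distinct trees $T_i$ with $i<N$. It contains all such paths. By Proposition~\ref{prop:ftc} and Lemmas \ref{lem:fibre} and~\ref{lem:tame}, $F$ is an indefinite integral of $f$ on every $[0,c]$ with $c<1$. By $\Hake$ and Proposition~\ref{prop:unique}, it is one on $[0,1]$. Take a system $(D_j,r_j)$ whose fine families have error at most~$1$. Intersecting with the sets $C(q,1,n)$, we may assume that $|f|\le b_j$ on $D_j$.

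For a cell $e=(Q,\sigma,w)$ with $|Q|\le r_j$, let $T(j,e)$ be the set of nodes $\tau\supseteq\sigma$ of its tree such that every cell inside $e$ with node $\tau$ meets $D_j$. This is a tree with root $\sigma$, or is empty. Its levels are finite. To see this, note that $F$ takes the values $0$ and $w'$ on a cell of weight $w'$. So if such a cell inside $e$ meets $D_j$, it contains a fine interval $J$ with $|F(J)|\ge w'/2$. Cells of equal depth are disjoint, and the sum of $|F(J)|$ over these intervals is at most $1+b_j$. So $T(j,e)$ has at most $2^{m+1}(1+b_j)/w$ nodes $m$ levels down.

If $T(j,e)$ is infinite for some $j$ and some cell $e$ for $T_i$, then $T_i$ has a path by K\"onig's lemma. Conversely, let $Z$ be a path through $T_i$. By Baire category, there are $j$ and a $Z$-cell $e$ with interval $Q$ such that $|Q|\le r_j$ and $E_Z\cap Q\subseteq D_j$. Then $T(j,e)$ contains almost all initial segments of $Z$. So having a path is an arithmetical property of $i$.
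\end{proof}

The induction cannot be removed. Neeman \cite{Neeman} found the same phenomenon for Jullien's indecomposability theorem. The following argument adapts that of Barwise and Schlipf \cite{BS}.

\begin{theorem}\label{thm:cons}
$\ACA+\Hake$ is $\Pi^1_2$-conservative over $\ACA$. In particular, it does not prove $\ATR$.
\end{theorem}

\begin{proof}
Suppose that $X$ is a counterexample to a $\Pi^1_2$ sentence in a model of $\ACA$ with first-order part $M$. Take an elementary extension $(M',X')$ of $(M,X)$ with uncountable cofinality, and equip it with its parametrically definable sets. This is a model of $\ACA$ in which $X'$ is a counterexample. We verify $\Hake$ in it.

For standard $k$, the model contains a universal $\Sigma_k(X')$ set $U_k$, and every set in the model is a section of some $U_k$. Let $f$ satisfy the hypothesis of $\Hake$. For each $n\ge1$, some section of some $U_k$ codes an indefinite integral of $f$ on $[0,1-2^{-n}]$, together with its systems. As the cofinality is uncountable, a single $k$ works for cofinally many $n$.

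Arithmetically in $U_k$ and $f$, we can select functions passing the test on each $[0,1-2^{-n}]$. As in Theorem~\ref{thm:upper}, they yield a continuous $F$ on $[0,1]$ which is an indefinite integral on each of these intervals. List all the sets $D\cap C(q,s,m)\cap I'$, where $I'$ is a rational interval and $D$ is a closed set listed in a section of $U_k$. For each $l$, keep those which are $2^{-l}$-tame for $F$. By Lemma~\ref{lem:portion} they cover $[0,1)$. Add the set $\{1\}$ and apply Lemma~\ref{lem:tame}.

The last claim holds because $\ATR$ proves the consistency of $\ACA$.
\end{proof}

Finally, the same construction shows that locating the points where a function is a derivative is harder than integrating it.

\begin{proposition}[$\ACA$]
$\PCA$ is equivalent to the statement that, for every Baire class~1 function $f$ on $[0,1]$, there is an open set $O$ consisting of exactly the points near which $f$ has an antiderivative.
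\end{proposition}

\begin{proof}
By Proposition~\ref{prop:unique}, $f$ has an antiderivative on a rational interval if and only if some function passes the test there, and every function that does so is an antiderivative. So $\PCA$ gives the set of such intervals, and hence $O$.

Conversely, build $f$ from arbitrary nonempty trees $T_i$. If $T_i$ has no path, then $Q_i\subseteq O$. Suppose $Z$ is a path and $x\in E_Z$. By Lemma~\ref{lem:mvt}, an antiderivative near $x$ has oscillation at least $w$ on every small cell $(Q,\sigma,w)$ containing $x$. But $w/|Q|$ grows by a factor of at least $27/2$ from parent to child, which contradicts differentiability at $x$. So $T_i$ has no path exactly when $Q_i\subseteq O$, an arithmetical condition. This gives $\PCA$ by \cite[VI.1.1]{Simpson}.
\end{proof}

\end{document}
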